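# Optimal and quasipolynomial correlation bounds for events indexed by words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dodos, Kanellopoulos and Tyros proved that if events of probability at least $\varepsilon$ are indexed by a large Carlson–Simpson tree over $k$ letters, then on some large subtree any $n$ of them have joint probability at least $\theta(k,\varepsilon,n)>0$. Their constants are of Ackermann type, and they asked for "civilized" bounds. We show that for $k\ge n$ the best constant is exactly the correlation constant of a single combinatorial line over $n$ letters. We prove bounds polynomial in $\varepsilon$ for $k=2$ and every $n$. We prove quasipolynomial bounds for $k=3$ and every $n$, and for $n=3$ and every $k$. No polynomial bound holds when $k,n\ge3$. The main new step reduces correlations on three-letter lines to corners in abelian groups.

## 1. Introduction

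### 1.1. The constants

Let $[k]=\{1,\dots,k\}$, where $k\ge2$. Write $[k]^{<\omega}$ for the set of words over $[k]$, and $[k]^{\le m}$ for those of length at most $m$. A *left variable word* $v$ is a word over $[k]\cup\{*\}$ that begins with $*$. The word $v(a)$ is obtained by replacing each $*$ by $a$.

A word $v_0$ and left variable words $v_1,\dots,v_m$, with $m\ge1$, define the *tree embedding*
$$I(a_1\cdots a_j)=v_0\,v_1(a_1)\cdots v_j(a_j)\qquad(0\le j\le m)$$
with *data* $(v_0;v_1,\dots,v_m)$. Its image is a *Carlson–Simpson tree* of dimension $m$. Its restriction to $[k]^m$ is a *cube embedding*. A one-dimensional cube embedding is a *line*. Both kinds of embedding are closed under composition.

For $0<\varepsilon\le1$ we define three constants.

* $\Theta(k,\varepsilon,n)$ is the supremum of the $\theta\ge0$ with the following property. For every $m$ there is $N$ such that, whenever events $A_t$ of probability at least $\varepsilon$ are indexed by a Carlson–Simpson tree $T$ of dimension at least $N$, some $m$-dimensional Carlson–Simpson tree $S\subseteq T$ satisfies
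$$\mathbb P\Big(\bigcap_{t\in F}A_t\Big)\ge\theta\quad\text{for all }F\subseteq S\text{ with }|F|=n.$$

* $c_k(\varepsilon)$ is the supremum of the $c\ge0$ for which there is $N$ such that every family of events of probability at least $\varepsilon$ indexed by $[k]^N$ has a line of joint probability at least $c$. It is nondecreasing in $\varepsilon$.

* $q(\varepsilon)$ is the infimum of the *corner density*
$$\mathbb P_{x,y,d\in G}\big[(x,y),(x+d,y),(x,y+d)\in A\big]$$
over all finite abelian groups $G$ and all $A\subseteq G^2$ of density at least $\varepsilon$.

The main theorem of Dodos, Kanellopoulos and Tyros [5, Theorem 1.2] says that $\Theta(k,\varepsilon,n)>0$. For given $m$ only finitely many $n$ matter. So, by passing to nested subtrees, their theorem holds simultaneously for all $n$ with any positive constants $\theta(k,\varepsilon,n)<\Theta(k,\varepsilon,n)$. Thus $\Theta$ is the optimal constant in that theorem.

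### 1.2. Previous results

The lower bound for $\Theta$ in [5] is an $n$-fold iteration of a function built from the density Carlson–Simpson numbers [6] for an alphabet of size $k^{k^n-k}$. The bounds in [6] have Ackermann-type dependence on the alphabet size. Even for $k=2$ and $n=3$, that alphabet has 64 letters. The paper [5] also proves $\Theta(k,\varepsilon,2)=\varepsilon^2$, and obtains optimal bounds for the special class of "free" sets $F$.

The monograph [4] returns to these questions. As we recall it, its constants are independent of $k$ but still involve density numbers for alphabets growing with $n$. We do not claim independence of $k$ as new.

It is classical that $c_2(\varepsilon)=\varepsilon^2$: any two of the words $1^i2^{N-i}$ form a line, and one applies the second moment method. Let $\mathrm{DHJ}(k,\delta)$ be the dimension from which every subset of $[k]^N$ of density at least $\delta$ contains a line. It is finite by the density Hales–Jewett theorem [7, 9]. The random set $\{t:A_t\text{ occurs}\}$ has density at least $\varepsilon/2$ with probability at least $\varepsilon/2$, so
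$$c_k(\varepsilon)\ge\tfrac{\varepsilon}{2}\,(k+1)^{-\mathrm{DHJ}(k,\varepsilon/2)}.\tag{1}$$

For $k=3$ the best bound we know is due to Bhangale, Khot, Liu and Minzer [3]. Through (1), it bounds $1/c_3(\varepsilon)$ by a fivefold exponential of $\varepsilon^{-O(1)}$. For general $k$, a recent preprint of Shelah [10] states a primitive recursive bound for $\mathrm{DHJ}$. None of our proofs uses [3] or [10].

For corners, Jaber, Liu, Lovett, Ostuni and Sawhney [8, Theorem 7.9] proved that there is an absolute constant $C$ with
$$q(\varepsilon)\ge\exp\big(-C\log^{600}(2/\varepsilon)\big).\tag{2}$$

### 1.3. New results

Write $c_k^{\circ d}$ for the $d$-fold iterate of $c_k$.

**Theorem A.** *For all $k,n\ge2$ and $0<\varepsilon\le1$,*
$$\max\Big\{c_n(\varepsilon),\ \big(c_k^{\circ k^n}(\varepsilon)\big)^n\Big\}\le\Theta(k,\varepsilon,n)\le c_{\min(k,n)}(\varepsilon).$$
*In particular, $\Theta(k,\varepsilon,n)=c_n(\varepsilon)$ whenever $k\ge n$.*

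**Theorem B.** *For all $0<\varepsilon\le 1$,*
$$(\varepsilon/6)^5\,q(\varepsilon/9)\le c_3(\varepsilon)\le q(\varepsilon).$$

**Corollary C.** *There are absolute constants $C,c>0$, and constants $C_n$ depending only on $n$, such that:*

1. $\Theta(2,\varepsilon,n)\ge\varepsilon^{\,n2^{2^n}}$ *for every $n\ge2$.*
2. $\Theta(3,\varepsilon,n)\ge\exp\big(-C_n(\log(2/\varepsilon))^{600^{3^n}}\big)$ *for every $n\ge2$.*
3. $\Theta(k,\varepsilon,3)\ge\exp\big(-C\log^{600}(2/\varepsilon)\big)$ *for every $k\ge2$.*
4. $\Theta(k,\varepsilon,n)\ge\frac\varepsilon2(n+1)^{-\mathrm{DHJ}(n,\varepsilon/2)}$ *for all $k,n\ge2$.*
5. $\Theta(k,\varepsilon,n)\le\exp\big(-c\log^2(1/\varepsilon)\big)$ *for all $k,n\ge3$ and all small $\varepsilon$.*

So the optimal constant is polynomial in $\varepsilon$ exactly when $\min(k,n)=2$, and it is quasipolynomial when $\min(k,n)=3$. Part 4 replaces the iterated density Carlson–Simpson numbers by one density Hales–Jewett number. Combined with the bound stated in [10], it gives a primitive recursive bound in all cases.

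We do not use the density Carlson–Simpson theorem. We do use compactness, so, unlike [5], we give no explicit bound for the required dimension $N$.

## 2. Stationary systems

The ideas in this section are due to Furstenberg and Katznelson [7] (stationarity) and Austin [1] (sated extensions and letter replacement). Austin's work builds on the insensitive sets of Polymath [9]. We prove the versions we need.

We quote the following Ramsey theorems [5, Theorems 2.2 and 2.3].

**(R)** *Let $d\ge m\ge1$ and $r\ge1$, and let $N$ be large. For every $r$-colouring of the $m$-dimensional cube embeddings into $[k]^N$, there is a $d$-dimensional cube embedding $\varphi$ into $[k]^N$ such that all $m$-dimensional embeddings of the form $\varphi\circ\psi$ have the same colour. The same holds for tree embeddings into $[k]^{\le N}$.*

All state spaces are compact and metrizable. The symbol $\sim$ denotes equality in law.

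A *system* $X$ with state space $K$ consists of $K$-valued random arrays $(X_w)_{w\in[k]^m}$, one for each $m\ge1$, such that
$$(X_{\varphi(w)})_{w\in[k]^m}\sim(X_w)_{w\in[k]^m}$$
for every cube embedding $\varphi$. Only the law of each separate array matters. Since $X_a\sim X_{ab}\sim X_b$, all the $X_w$ have the same law $\nu$, called the *point law*.

A *tree system* is a process $(X_t)_{t\in[k]^{<\omega}}$ on one probability space such that $(X_{I(t)})_{|t|\le m}\sim(X_t)_{|t|\le m}$ for every $m$-dimensional tree embedding $I$. The same invariance then holds for infinite data ending in $*,*,\dots$.

**Lemma 1.** *Given $K$-valued arrays $X^N$ indexed by $[k]^N$ for all $N\ge1$, there is a system whose law on each $[k]^m$ is a weak limit of laws of arrays $X^N\circ\varphi$, with $\varphi$ a cube embedding. The analogous statement holds for arrays on $[k]^{\le N}$, tree embeddings and tree systems.*

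*Proof.* Metrize the compact spaces of laws. For each $j$, repeated use of (R) gives $N_j$ and a $j$-dimensional embedding $\varphi_j$ with the following property. For each $m\le j$, the laws of $X^{N_j}\circ\varphi_j\circ\psi$, with $\psi$ of dimension $m$, are within $1/j$ of one another.

Pass to a subsequence along which these laws converge for every $m$. Pulling a law back by an embedding is continuous, so the limits have the required invariance. For trees, Kolmogorov's theorem gives a single process. ∎

Let $X$ be a system, and let $e\subseteq[k]$ with $|e|\ge2$. Let $\Phi_e=\Phi_e^X$ be the $\sigma$-algebra of Borel sets $E\subseteq K$ such that
$$1_E(X_a)=1_E(X_b)\quad\text{a.s., for all }a,b\in e.$$
For a family $\mathcal I$ of such sets $e$, put $\Phi_{\mathcal I}=\bigvee_{e\in\mathcal I}\Phi_e$.

An *extension* $p:Y\to X$ is a system $Y$ with a continuous map $p$ between the state spaces such that $(pY_w)$ has the same laws as $X$. Note that $p^{-1}\Phi_e^X\subseteq\Phi_e^Y$. We call $X$ *sated* if
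$$\mathbb E_{\nu_Y}[f\circ p\mid\Phi^Y_{\mathcal I}]=\mathbb E_\nu[f\mid\Phi^X_{\mathcal I}]\circ p$$
for every extension $p:Y\to X$, every $\mathcal I$ and every $f\in L^2(\nu)$.

**Lemma 2.** *Every system has a sated extension.*

*Proof.* Identify functions with their lifts to extensions. The energy $\|\mathbb E[f\mid\Phi_{\mathcal I}]\|_2^2$ is at most $\|f\|_2^2$ and does not decrease under extension.

Build a tower $X=X^1\leftarrow X^2\leftarrow\cdots$, choosing a countable dense subset $\mathcal D_j$ of $L^2(\nu_{X^j})$ for each $j$. Arrange that each pair $(f,\mathcal I)$ with $f\in\mathcal D_j$ is treated at infinitely many stages $s\ge j$. At such a stage, choose $X^{s+1}$ so that the energy of the pair is within $1/s$ of its supremum over all extensions of $X^s$.

Let $X^\infty$ be the inverse limit. Any extension of $X^\infty$ extends every $X^s$, so it cannot increase any of these energies. By Pythagoras' theorem, it does not change the corresponding conditional expectations. Finally, $\bigcup_j\mathcal D_j$ is dense in $L^2(\nu_{X^\infty})$. ∎

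**Lemma 3.** *Let $X$ be sated, let $a\in[k]$, and let $f$ be a bounded Borel function on $K$.*

*(a) If $p:Y\to X$ is an extension and $\emptyset\ne B\subseteq[k]\setminus\{a\}$, then*
$$\mathbb E\big[f(pY_a)\mid Y_b,\ b\in B\big]=\mathbb E_\nu\Big[f\Bigm|\bigvee_{b\in B}\Phi_{ab}\Big](pY_a).$$

*(b) If $k=3$, $\{a,b,c\}=[3]$, and $g$ is bounded and $\Phi_{bc}$-measurable, then*
$$\mathbb E\big[f(X_a)g(X_b)\big]=\mathbb E\big[\mathbb E_\nu[f\mid\Phi_{123}](X_a)\,g(X_b)\big].$$

*Proof.* Let $r_b$ replace every letter $a$ of a word by $b$. Apply Lemma 1 to the arrays $w\mapsto(Y_{r_b(w)})_{b\in[k]}$. This gives a system $Y'=(Y^1,\dots,Y^k)$ with three properties.

* $Y^a$ is a copy of $Y$, since $r_a$ is the identity. Hence $Y'$ extends $X$ through its $a$-th coordinate.
* The point law of $Y'$ is the law of $(Y_1,\dots,Y_k)$. Indeed, for every line $\ell$ the word $\ell(a)$ contains $a$, so $b\mapsto r_b(\ell(a))$ is a line.
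* For each $b$ we have $(Y^b_i)_{i\in[k]}\sim(Y_{r_b(i)})_{i\in[k]}$. Indeed, for every line $\ell$ there is a line $\ell'$ with $r_b\circ\ell=\ell'\circ r_b$.

For $b\neq a$, the third property shows that the $b$-th coordinate is $\Phi^{Y'}_{ab}$-measurable. By satedness, the right side of (a) is therefore the conditional expectation of $f(pY_a)$ on a $\sigma$-algebra containing $\sigma(Y_b:b\in B)$. By the definition of $\Phi_{ab}$, it is also a.s. a function of $(pY_b)_{b\in B}$. This proves (a).

For (b), take $Y=X$. Since $r_b(i)\in\{b,c\}$ for every $i$, the function $g$ of the $b$-th coordinate is $\Phi_{123}^{Y'}$-measurable. Now apply satedness. ∎

## 3. From trees to lines

The difficulty specific to trees is that a variable must occur immediately after the root. The next lemma shows that this makes no difference to the law.

**Lemma 4.** *Let $Z$ be a tree system with finite state space, and let $Y_w=(Z_{wt})_{t\in[k]^{<\omega}}$. Then*
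$$(Z_\emptyset,Y_1,\dots,Y_k)\sim(Z_\emptyset,Y_{11},\dots,Y_{1k}).$$

*Proof.* The arrays $(Y_w)_{w\in[k]^m}$ form a system. Let $p:X\to Y$ be a sated extension, with point law $\nu$. For each $N$, couple $Z_\emptyset$ with $(X_w)_{w\in[k]^{N+1}}$ so that
$$(Z_\emptyset,(pX_w)_w)\sim(Z_\emptyset,(Y_w)_w).$$
Apply Lemma 1 to the arrays $w\mapsto(Z_\emptyset,X_{1w},\dots,X_{kw})$ on $[k]^N$. We obtain a system $\mathbf Q=(\xi,Q^1,\dots,Q^k)$. Each $Q^c$ is a copy of $X$, and $\xi_1=\dots=\xi_k$ a.s. Write $\xi$ for this common value.

If a line $\ell$ has data $(v_0;v_1)$, then the data $(\emptyset;*v_0,v_1,*,*,\dots)$ fix the root and send $cbt$ to $c\,\ell(b)\,t$. Hence
$$(Q^c_b)_{c,b}\sim(X_{cb})_{c,b},\qquad(\xi,(pQ^c_b)_{c,b})\sim(Z_\emptyset,(Y_{cb})_{c,b}).\tag{3}$$

Let $(R_b)_{b\in[k]}$ be either $(Q_b^b)_b$ or $(Q_b^1)_b$. In both cases $(R_b)_b\sim(X_b)_b$. We claim that the law of $(\xi,R_1,\dots,R_k)$ is the same in both cases.

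The pair $(\xi,R_1)$ is the same. Let $a\ge2$, let $f$ be bounded, and put $g=\mathbb E_\nu[f\mid\bigvee_{b<a}\Phi_{ab}]$. There is a Borel function $\tilde g$ with $g(X_a)=\tilde g(X_1,\dots,X_{a-1})$ a.s. Apply Lemma 3(a) to $\mathbf Q$, viewed as an extension of $X$ through $Q^a$ in the first case and through $Q^1$ in the second. In both cases,
$$\mathbb E[f(R_a)\mid\mathbf Q_1,\dots,\mathbf Q_{a-1}]=g(R_a)=\tilde g(R_1,\dots,R_{a-1}).$$
So the conditional law of $R_a$ given $(\xi,R_1,\dots,R_{a-1})$ is given by the same kernel in both cases. The claim follows by induction on $a$.

By (3), the claim gives $(Z_\emptyset,(Y_{bb})_b)\sim(Z_\emptyset,(Y_{1b})_b)$. The data $(\emptyset;**,*,*,\dots)$ show that the left side has the law of $(Z_\emptyset,(Y_b)_b)$. ∎

**Lemma 5.** *Let $Z$ be as in Lemma 4, and let $f$ be a real function on its state space. Then the limit $\rho=\lim_N\frac1N\sum_{i=0}^{N-1}f(Z_{1^i})$ exists in $L^2$, and*
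$$\mathbb E[f(Z_\emptyset)\mid Z_t,\ t\ne\emptyset]=\rho.$$

*Proof.* By stationarity, $\mathbb E[f(Z_{1^i})f(Z_{1^j})]$ depends only on whether $i=j$. So the averages are Cauchy in $L^2$.

Let $g$ be bounded and Borel, and put $g_N=g(Y_{1^N1},\dots,Y_{1^Nk})$ for $N\ge0$. Lemma 4 and the data $(1^i;*^{N-i},*,*,\dots)$ give
$$\mathbb E[f(Z_\emptyset)g_0]=\mathbb E[f(Z_\emptyset)g_1]=\mathbb E[f(Z_{1^i})g_N]\qquad(0\le i<N).$$
Averaging over $i$ gives $\mathbb E[f(Z_\emptyset)g_0]=\mathbb E[\rho g_N]+o(1)$.

Replacing $(Z_t)_t$ by $(Z_{1^Nt})_t$ preserves the law, leaves $\rho$ unchanged, and turns $g_0$ into $g_N$. So $\mathbb E[\rho g_N]=\mathbb E[\rho g_0]$. Since $\rho$ is a function of $(Z_t)_{t\ne\emptyset}$, the lemma follows. ∎

Now let $X$ be a $\{0,1\}$-valued tree system, and put $P(F)=\mathbb E\prod_{t\in F}X_t$.

**Proposition 6.** *Let $F\subseteq[k]^{\le m}$ have $n\ge1$ elements. Put $F1^m=\{t1^m:t\in F\}$ and $\bar F=\{t1^{m-|t|}:t\in F\}$. Then*
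$$P(F)=P(F1^m)\qquad\text{and}\qquad P(F)\ge P(\bar F)^n.$$

*Proof.* For each $j$, the process $Z_t=(X_{ht})_{h\in[k]^j}$ is a tree system. To see this for $j\ge1$, replace data $(v_0;v_1,\dots)$ by $(\emptyset;*,\dots,*,*v_0,v_1,\dots)$, where $*v_0$ is the $j$-th variable word.

By Lemma 5, for every nonempty $H\subseteq[k]^j$,
$$\rho(H):=\lim_N\frac1N\sum_{i<N}\prod_{h\in H}X_{h1^i}=\mathbb E\Big[\prod_{h\in H}X_h\Bigm|X_s,\ |s|>j\Big].$$
The limit formula shows that $0\le\rho(H)\le1$, that $\rho(H1)=\rho(H)$, and that $\rho(H)$ decreases as $H$ grows. It also shows that $\rho(H)$ is a function of $(X_s)_{|s|>j'}$ for every $j'$.

Put $F_j=F\cap[k]^j$. In $P(F)$, replace $\prod_{h\in F_j}X_h$ by $\rho(F_j)$, in increasing order of $j$. At each step all the other factors are functions of $(X_s)_{|s|>j}$, so the expectation is unchanged. Thus
$$P(F)=\mathbb E\prod_{j:\,F_j\ne\emptyset}\rho(F_j).$$
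The first assertion follows from $\rho(H1)=\rho(H)$. For the second, note that $\rho(F_j)=\rho(F_j1^{m-j})\ge\rho(\bar F)$ and that there are at most $n$ factors. Jensen's inequality gives $P(F)\ge\mathbb E[\rho(\bar F)^n]\ge P(\bar F)^n$. ∎

**Proposition 7.** *If $\mathbb EX_\emptyset\ge\varepsilon$ and $|F|=n\ge2$, then $P(F)\ge c_n(\varepsilon)$ and $P(F)\ge(c_k^{\circ k^n}(\varepsilon))^n$.*

*Proof.* Write $F=\{t_1,\dots,t_n\}\subseteq[k]^{\le m}$ and $\bar t_i=t_i1^{m-|t_i|}$. For $1\le j\le m$, let $\gamma_j:[n]\to[k]$ send $i$ to the $j$-th letter of $\bar t_i$. We apply $\gamma_j$ to words letter by letter.

*First bound.* For $w\in[n]^N$, put
$$\Psi(w)=\gamma_1(w)\cdots\gamma_m(w)\,1^{L(w)},\qquad L(w)=\sum_{s=1}^N|t_{w_s}|.$$
Let $\ell$ be a line in $[n]^N$ with $r$ variable positions. There are lines $\ell_j$ in $[k]^N$ and an integer $L_0\ge0$ such that
$$\gamma_j(\ell(i))=\ell_j(\gamma_j(i)),\qquad L(\ell(i))=L_0+r|t_i|.$$
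Take the data of the cube embedding $a_1\cdots a_m\mapsto\ell_1(a_1)\cdots\ell_m(a_m)1^{L_0}$, and append $m$ copies of the variable word $*^r$. The resulting tree embedding sends $t_i1^m=\bar t_i1^{|t_i|}$ to $\Psi(\ell(i))$ for every $i$.

So the events $\{X_{\Psi(w)}=1\}$, $w\in[n]^N$, have probability at least $\varepsilon$, and every line has joint probability $P(F1^m)=P(F)$. Since $N$ is arbitrary, $P(F)\ge c_n(\varepsilon)$.

*Second bound.* Number the distinct maps among $\gamma_1,\dots,\gamma_m$ by $1,\dots,d$, where $d\le k^n$. Let $\sigma(j)$ be the number given to $\gamma_j$.

For $0\le s\le d$ and words $a_1,\dots,a_s$, let $\tau_s(a_1,\dots,a_s)$ be the concatenation of the words $a_{\sigma(j)}$ over those $j$ with $\sigma(j)\le s$, in increasing order of $j$. Let $H_s$ be the set of values of $\tau_s$ when all its arguments are single letters. Then $H_0=\{\emptyset\}$ and $H_d\supseteq\bar F$.

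Fix $s\ge1$. For $w\in[k]^N$, let $B_w$ be the event that
$$X_{\tau_s(a_1,\dots,a_{s-1},w)}=1\quad\text{for all }a_1,\dots,a_{s-1}\in[k].$$
By stationarity, each $B_w$ has probability $P(H_{s-1})$, and each line has joint probability $P(H_s)$. Hence $P(H_s)\ge c_k(P(H_{s-1}))$.

Since $c_k$ is nondecreasing and $c_k(\delta)\le\delta$, we get $P(\bar F)\ge c_k^{\circ k^n}(\varepsilon)$. Now apply Proposition 6. ∎

**Proof of the lower bound in Theorem A.** Let $\theta>\Theta(k,\varepsilon,n)$. Then there is $m$ such that, for every $N$, there are events of probability at least $\varepsilon$ indexed by $[k]^{\le N}$ for which every $m$-dimensional subtree contains an $n$-set of joint probability at most $\theta$.

These are closed conditions on the law of the indicators on a subtree. So Lemma 1 gives a tree system with $\mathbb EX_\emptyset\ge\varepsilon$ and $P(F)\le\theta$ for some $n$-set $F$. Proposition 7 completes the proof. ∎

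## 4. Three letters and abelian groups

In this section $k=3$, and $u,v,w$ denote random variables rather than words. The analogy between lines and corners guides both [9] and [3]. We turn it into a reduction. The abelian structure found below is related in spirit to the product functions of [3], and its construction follows the classical construction of the Kronecker factor.

Let $X$ be a sated system. Choose Borel maps $U,V,W,J:K\to[0,1]$ that generate $\Phi_{23},\Phi_{13},\Phi_{12},\Phi_{123}$ respectively, modulo null sets. Then $J$ is a.e. a function of each of $U,V,W$.

The values of $(U,V,W)$ at $X_1,X_2,X_3$ have the form
$$\tau_1=(u',v,w),\qquad\tau_2=(u,v',w),\qquad\tau_3=(u,v,w').$$
Write $j$ for the common value of $J(X_a)$.

**Lemma 8.** *On a suitable probability space there is a further random variable $\zeta\in[0,1]$ such that, conditionally on almost every value of $j$, the following hold.*

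* **(P1)** *$u,v,w$ are independent.*
* **(P2)** *Each $\tau_a$ is independent of $\zeta$, and all three have the same law $\pi=\pi_j$.*
* **(P3)** *$\tau_1$ and $\tau_2$ are conditionally independent given $w$.*
* **(P4)** *$(u,u')$ and $(v,v')$ are conditionally independent given $\zeta$.*
* **(P5)** *For bounded Borel $h$, define $\kappa_h$ by $\kappa_h(U,V)=\mathbb E_\pi[h(W)\mid U,V]$. Then $\kappa_h(u',v)=\kappa_h(u,v')$ a.s.*

*The same statements hold after any permutation of the three roles.*

*Proof.* By Lemma 3(b), $u$ is independent of $X_1$ given $j$. Similarly, $v$ is independent of $X_2$ given $j$. This proves (P1). It also shows that, in any sated system, $\Phi_{23},\Phi_{13},\Phi_{12}$ are pairwise conditionally independent given $\Phi_{123}$.

Lemma 3(a), with $B$ a singleton, gives (P3).

Let $Y$ be a sated extension of the system $t\mapsto(X_{1t},X_{2t},X_{3t})$. It has three extension maps $p_1,p_2,p_3$ to $X$. Under the point law of $Y$, their joint law is that of $(X_1,X_2,X_3)$. So we may use the state space of $Y$ as our probability space, with $X_a=p_a$.

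Let $\zeta$ generate $\Phi^Y_{123}$. The pairs $(u,u')$, $(v,v')$, $(w,w')$ are measurable with respect to $\Phi^Y_{23},\Phi^Y_{13},\Phi^Y_{12}$ respectively. So the first paragraph, applied to $Y$, gives (P4).

Satedness of $X$ gives $\mathbb E[f(X_a)\mid\zeta]=\mathbb E_\nu[f\mid J=j]$ for each $a$. This is (P2).

Finally, $h(w)=h(W)\circ p_1=h(W)\circ p_2$. Apply satedness of $X$ to each of these two extension maps. It shows that $\mathbb E[h(w)\mid\Phi_{23}^Y\vee\Phi_{13}^Y]$ equals the function $\mathbb E_\nu[h(W)\mid U,V]$ evaluated at $(u',v)$, and also the same function evaluated at $(u,v')$. This gives (P5).

The variable $j$ is a function of each of $\zeta,u,v,w,u',v',w'$. Each assertion is an identity between conditional laws, which can be tested on countably many functions. Hence all of them persist after conditioning on almost every value of $j$. ∎

**Proposition 9.** *Suppose (P1)–(P5) and their permuted versions hold. Then there are a compact metrizable abelian group $G$ and Borel maps $\mathbf u,\mathbf v,\mathbf w:G\times[0,1]\to[0,1]$ such that $\pi$ is the law of*
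$$\big(\mathbf u(x,s_1),\ \mathbf v(y,s_2),\ \mathbf w(-x-y,s_3)\big).$$
*Here $x,y$ are Haar distributed on $G$, the $s_i$ are uniform on $[0,1]$, and all five are independent.*

*Proof.* Let $(U,V,W)$ have law $\pi$. These variables are pairwise independent by (P1) and (P2). Also $u$ and $u'$ are independent: they are conditionally independent given $w$, and each is independent of $w$. The same holds for $v,v'$ and for $w,w'$.

Write $L^2(U)$ for the complex $L^2$ space of the law of $U$, and similarly for $V$ and $W$. For bounded $g,h$, define $D(g,h)\in L^2(U)$ by
$$D(g,h)(U)=\mathbb E[g(V)h(W)\mid U].$$
Let $\mathcal H$ be the closed span of these functions. Since $U$ and $V$ are independent, $M_hg=D(g,h)$ is the integral operator with the bounded kernel $\kappa_h$. So $M_h:L^2(V)\to L^2(U)$ is compact.

*Step 1: intertwining identities.* For bounded real Borel $\phi$, define bounded operators on $L^2(U),L^2(V),L^2(W)$ respectively by
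$$\begin{aligned}
(T_\phi f)(u)&=\mathbb E[\phi(\zeta)f(u')\mid u],\\
(S_\phi g)(v')&=\mathbb E[\phi(\zeta)g(v)\mid v'],\\
(R_\phi h)(w')&=\mathbb E[\phi(\zeta)h(w)\mid w'].
\end{aligned}$$
Their adjoints are obtained by exchanging primed and unprimed variables. All these operators send bounded functions to bounded functions.

Let $\sigma_\zeta$ be the conditional law of $(v,v')$ given $\zeta$. By (P2), both its marginals are the law of $V$. Multiply (P5) by $g(v)$ and condition on $(\zeta,u,u')$. By (P4),
$$D(g,h)(u')=\int\kappa_h(u,b')\,g(b)\,d\sigma_\zeta(b,b').\tag{4}$$
In particular,
$$f(u')\text{ is a.s. a function of }(u,\zeta)\quad\text{for every }f\in\mathcal H.\tag{5}$$

Multiply (4) by $\phi(\zeta)$ and condition on $u$, which is independent of $\zeta$. This gives $T_\phi D(g,h)=D(S_\phi g,h)$. The same argument applies with primed and unprimed variables exchanged, and with the roles of $V$ and $W$ exchanged. Therefore
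$$\begin{aligned}
T_\phi D(g,h)&=D(S_\phi g,h)=D(g,R_\phi h),\\
T_\phi^* D(g,h)&=D(S_\phi^* g,h)=D(g,R_\phi^* h).
\end{aligned}\tag{6}$$

*Step 2: diagonalization.* By (6), all the operators $T_\phi,T_\psi^*$ preserve $\mathcal H$. They also commute on $\mathcal H$, because one operator can be moved onto $g$ and the other onto $h$. For example,
$$T_\phi T_\psi^*D(g,h)=D(S_\phi g,R_\psi^*h)=T_\psi^*T_\phi D(g,h).$$

Moreover, (6) gives
$$T_\phi M_h=M_hS_\phi,\qquad M_h^*T_\phi=S_\phi M_h^*.\tag{7}$$
So $T_\phi$ and $T_\phi^*$ commute with the compact self-adjoint operator $M_hM_h^*$. The eigenspaces of this operator with nonzero eigenvalue are finite-dimensional, and their closed span is the closure of the range of $M_h$. On each of them the $T_\phi$ are commuting normal operators. Hence $\mathcal H$ is the closed span of common eigenvectors of the $T_\phi$.

*Step 3: the eigenvectors.* Let $\alpha\in\mathcal H$ be a common eigenvector of norm 1, and put
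$$\chi(\zeta)=\mathbb E\big[\alpha(u')\overline{\alpha(u)}\mid\zeta\big].$$
The eigenvalue of $T_\phi$ at $\alpha$ is $\mathbb E[\phi(\zeta)\chi(\zeta)]$. Since $u$ is independent of $\zeta$, for all bounded $f$ and $\phi$ we have
$$\mathbb E[\phi(\zeta)f(u)\alpha(u')]=\mathbb E[\phi(\zeta)f(u)\chi(\zeta)\alpha(u)].$$
Thus $\mathbb E[\alpha(u')\mid u,\zeta]=\chi(\zeta)\alpha(u)$. By (5),
$$\alpha(u')=\chi(\zeta)\alpha(u).$$
Taking second moments given $\zeta$ shows that $|\chi|=1$. Hence $|\alpha(u')|=|\alpha(u)|$. Since $u$ and $u'$ are independent, $|\alpha|=1$.

Since $0\ne\alpha\in\mathcal H$, some $M_h^*\alpha$ is nonzero. Define $\beta$ by $\bar\beta=M_h^*\alpha/\|M_h^*\alpha\|_2$. By (7), $S_\phi\bar\beta=\mathbb E[\phi(\zeta)\chi(\zeta)]\,\bar\beta$ for every $\phi$. Hence
$$\mathbb E\big[\beta(v')\overline{\beta(v)}\mid\zeta\big]=\chi(\zeta).$$
It follows that $\mathbb E|\beta(v')-\chi(\zeta)\beta(v)|^2=0$. So $\beta(v')=\chi(\zeta)\beta(v)$, and $|\beta|=1$ as before. Exchanging $V$ and $W$, we find $\gamma$ with $|\gamma|=1$ and $\gamma(w')=\chi(\zeta)\gamma(w)$.

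The function $\alpha\otimes\beta\otimes\gamma$ therefore takes the same value $\chi(\zeta)\alpha(u)\beta(v)\gamma(w)$ at $\tau_1,\tau_2,\tau_3$. By (P3), this value is conditionally independent of itself given $w$, so it is a function of $w$. Likewise it is a function of $v$. By (P1), it is constant. After multiplying $\gamma$ by a constant,
$$\alpha(U)\beta(V)\gamma(W)=1\quad\text{a.s.}\tag{8}$$

*Step 4: the group.* Let $\Gamma$ be the multiplicative group of all triples $(\alpha,\beta,\gamma)$ of functions of modulus 1 that satisfy (8), taken modulo null sets. Let $\Gamma_0$ be the subgroup of constant triples.

For a triple in $\Gamma$, condition the identity $\alpha(U)\beta(V)=\bar\gamma(W)$ on $V$. This gives $\beta(V)\,\mathbb E\alpha=\mathbb E\bar\gamma$. If $\mathbb E\alpha\ne0$, then $\beta$ is constant. Similarly $\gamma$ is constant, and hence so is $\alpha$. By symmetry, all three functions of a triple outside $\Gamma_0$ have mean zero.

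Distinct cosets of $\Gamma_0$ therefore give orthogonal functions $\alpha$, so $\Gamma/\Gamma_0$ is countable. Since $\Gamma_0$ is divisible, $\Gamma=\Gamma_0\times\Lambda$ for some countable subgroup $\Lambda$.

Let $G$ be the dual of the discrete group $\Lambda$, written additively. Writing $\lambda=(\alpha_\lambda,\beta_\lambda,\gamma_\lambda)$, the formulas
$$x(\lambda)=\alpha_\lambda(U),\qquad y(\lambda)=\beta_\lambda(V),\qquad z(\lambda)=\gamma_\lambda(W)$$
a.s. define elements of $G$ with $x+y+z=0$. Each is Haar distributed, because its nontrivial Fourier coefficients vanish. Also $x$ and $y$ are independent.

By Steps 2 and 3, every $D(g,h)(U)$ is a function of $x$. So in $\mathbb E[f(U)g(V)h(W)]$ we may replace $f(U)$ by $\mathbb E[f(U)\mid x]$. The hypotheses and the definition of $\Gamma$ are symmetric, so we may then do the same for the other two factors:
$$\mathbb E[f(U)g(V)h(W)]=\mathbb E\Big[\mathbb E[f(U)\mid x]\ \mathbb E[g(V)\mid y]\ \mathbb E[h(W)\mid z]\Big].$$
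Choose $\mathbf u(x,\cdot)$, $\mathbf v(y,\cdot)$, $\mathbf w(z,\cdot)$ to be the quantile functions of the conditional laws of $U$ given $x$, of $V$ given $y$, and of $W$ given $z$. The last identity gives the required representation. ∎

**Lemma 10.** *If $G$ is a compact metrizable abelian group and $A\subseteq G^2$ has Haar measure greater than $\delta>0$, then its corner density is at least $q(\delta)$.*

*Proof.* Changing $A$ on a set of measure $\eta$ changes its corner density by at most $3\eta$. The group $G$ is an inverse limit of quotients $\mathbb T^r\times G_0$ with $G_0$ finite. So, by approximation, we may assume that $G=\mathbb T^r\times G_0$ and that $A$ is a finite union of boxes. Its measure and corner density are then the limits, as $M\to\infty$, of the corresponding quantities in the finite subgroups $(M^{-1}\mathbb Z/\mathbb Z)^r\times G_0$. ∎

**Proof of the lower bound in Theorem B.** Let $c>c_3(\varepsilon)$. For every $N$ there are events of probability at least $\varepsilon$ on $[3]^N$ for which all lines have joint probability less than $c$. Lemmas 1 and 2 give a sated system $X$ and $f:K\to\{0,1\}$ with
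$$\int f\,d\nu\ge\varepsilon,\qquad\mathbb E[f(X_1)f(X_2)f(X_3)]\le c.$$

Let $f_1(V,W)$, $f_2(U,W)$, $f_3(U,V)$ be the conditional expectations of $f$ on the indicated pairs. Three applications of Lemma 3(a) give
$$\mathbb E[f(X_1)f(X_2)f(X_3)]=\mathbb E[f_1(v,w)f_2(u,w)f_3(u,v)].$$
Let $E_i$ be the indicator of $\{f_i\ge\varepsilon/6\}$, and put $\Delta(u,v,w)=E_1(v,w)E_2(u,w)E_3(u,v)$. Then
$$c\ge(\varepsilon/6)^3\,\mathbb E\,\Delta(u,v,w).\tag{9}$$

For each $i$ we have $\int f(1-E_i)\,d\nu=\int f_i(1-E_i)\,d\nu\le\varepsilon/6$. So $\int\Delta(U,V,W)\,d\nu\ge\varepsilon/2$. Hence $\int\Delta\,d\pi_j\ge\varepsilon/4$ for a set of $j$ of probability at least $\varepsilon/4$.

Fix such a $j$ for which Lemma 8 holds, and apply Proposition 9 to $\pi_j$. For $s\in[0,1]^3$, let
$$A_s=\big\{(x,y)\in G^2:\ \Delta\big(\mathbf u(x,s_1),\mathbf v(y,s_2),\mathbf w(-x-y,s_3)\big)=1\big\}.$$
The average measure of $A_s$ is at least $\varepsilon/4$. So, with probability at least $\varepsilon/8$ over $s$, the set $A_s$ has measure at least $\varepsilon/8$. By Lemma 10, it then has corner density at least $q(\varepsilon/9)$.

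Suppose that $(x+d,y)$, $(x,y+d)$ and $(x,y)$ lie in $A_s$, and put $z=-x-y-d$. These three points supply the factors $E_1$, $E_2$ and $E_3$ respectively in
$$\Delta\big(\mathbf u(x,s_1),\mathbf v(y,s_2),\mathbf w(z,s_3)\big)=1.$$
If $x,y,d$ are independent and Haar distributed, then so are $x,y,z$. With $s$ also random, the three arguments of $\Delta$ are independent and have the marginal laws of $\pi_j$. By (P1), their joint law is that of $(u,v,w)$ given $j$. Thus
$$\mathbb E[\Delta(u,v,w)\mid j]\ge\tfrac\varepsilon8\,q(\varepsilon/9).$$
By (9),
$$c\ge\Big(\frac\varepsilon6\Big)^3\cdot\frac\varepsilon4\cdot\frac\varepsilon8\,q(\varepsilon/9)\ge\Big(\frac\varepsilon6\Big)^5q(\varepsilon/9).\qquad∎$$

## 5. Upper bounds and Corollary C

**The upper bound in Theorem A.** We prove that
$$\Theta(k,\varepsilon,n)\le c_r(\varepsilon)\qquad\text{whenever }2\le r\le\min(k,n).\tag{10}$$
Let $c>c_r(\varepsilon)$. For every $N$ there are events $B_w$, $w\in[r]^N$, of probability at least $\varepsilon$ for which all lines have joint probability less than $c$. Let $\psi(a)=\min(a,r)$, applied letter by letter, and put
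$$A_t=B_{\psi(t)1^{N-|t|}}\qquad(t\in[k]^{\le N}).$$
In any subtree, the words $v_0v_1(a)$, $a\in[r]$, are mapped onto a line of $[r]^N$. Every $n$-set containing these words has joint probability less than $c$. This proves (10). ∎

**The upper bound in Theorem B.** This is the standard passage from corners to lines. Let $G$ be a finite abelian group, and let $A\subseteq G^{r-1}$ have density at least $\varepsilon$. For $d\in G$ and $a<r$, let $de_a$ be the vector with $d$ in coordinate $a$ and zeros elsewhere. Put $de_r=0$.

Choose $x\in G^{r-1}$ and $d_1,\dots,d_N\in G$ independently and uniformly, and define the events
$$B_w=\Big\{x+\sum_{i=1}^Nd_ie_{w_i}\in A\Big\}\qquad(w\in[r]^N).$$
Each has probability at least $\varepsilon$. Every line has joint probability equal to the right side of the following inequality, which therefore holds:
$$c_r(\varepsilon)\le\mathbb P_{x,d}\big[x,\ x+de_1,\ \dots,\ x+de_{r-1}\in A\big].\tag{11}$$
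Taking $r=3$ gives $c_3(\varepsilon)\le q(\varepsilon)$. ∎

**Proof of Corollary C.** Part 1 follows from Theorem A and $c_2(\varepsilon)=\varepsilon^2$.

Theorem B and (2) give $\log(2/c_3(\varepsilon))\le C'\log^{600}(2/\varepsilon)$ for an absolute constant $C'$. With Theorem A this proves part 3, and iterating it $3^n$ times proves part 2. Part 4 follows from Theorem A and (1).

Behrend's construction [2] gives subsets of $(\mathbb Z/M\mathbb Z)^2$ of density at least $\exp(-O(\sqrt{\log M}))$ with no corner having $d\ne0$. Their corner density is at most $1/M$. Hence $q(\varepsilon)\le\exp(-c\log^2(1/\varepsilon))$ for small $\varepsilon$. Part 5 now follows from (10) and Theorem B. ∎

**The remaining range.** For $k,n\ge4$, Theorem A applies, but our numerical bounds are only as good as the available bounds for lines. There is a concrete obstacle to doing much better. By (10) and (11), $\Theta(k,\varepsilon,n)\le1/|G|$ whenever $G^3$ has a subset of density at least $\varepsilon$ with no nontrivial three-dimensional corner. So a bound for $1/\Theta(k,\varepsilon,n)$ by a tower of fixed height in $1/\varepsilon$, for even one pair $k,n\ge4$, would give such a bound for the three-dimensional corners theorem. To our knowledge that problem is open; see the introduction of [8]. Parts 1–3 of Corollary C, together with the known case $n=2$, cover every other pair $(k,n)$.
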